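\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\h}{{\rm h}}
\newcommand{\uh}{u^{\rm h}}
\newcommand{\Ph}{\mathbb P_{\rm h}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lh}{L^2_{\rm h}}
\newcommand{\LVLH}{L^\infty_{\rm v}(L^2_{\rm h})}
\newcommand{\LVLF}{L^\infty_{\rm v}(L^4_{\rm h})}
\newcommand{\LVB}{L^\infty_{\rm v}(\dot B^{-\delta}_{2,\infty})}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Navier-Stokes system with one slow variable]
{An elementary approach to the 3-D Navier-Stokes system with one slow variable}
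\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Chemin and Zhang on the Navier-Stokes
system with one slow variable. Their decay estimate for the 2.5 dimensional system is
obtained by applying the maximum principle to a sum of three time weighted $L^2$ norms.
No splitting of frequencies is needed, and the exponential factor in the estimate
becomes a polynomial. Global wellposedness of the 3-D system for slowly varying data
then follows from one $L^2$ energy inequality, under fewer assumptions on the profile.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large time behaviour of the system
\[
{\rm (NS2.5D)}\qquad
\left\{\begin{array}{l}
\p_t\uh+\uh\cdot\na_\h\uh-\D_\h\uh-\e^2\p_z^2\uh=-\na_\h p^\h,\\[2pt]
\dive_\h\uh=0,\\[2pt]
\uh|_{t=0}=\uh_0 .
\end{array}\right.
\]
The unknown $\uh=(u^1,u^2)$ depends on $(t,x_\h,z)\in\R^+\times\R^2_\h\times\R_{\rm v}$,
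the subscript $\h$ refers to the variable $x_\h=(x_1,x_2)$, and $\e>0$. Throughout, we
assume that $\dive_\h\uh_0=0$.

Chemin and Zhang \cite{CZ} introduced this system in order to approximate solutions of
\[
{\rm (NS3D)}\qquad
\left\{\begin{array}{l}
\p_tu+u\cdot\na u-\D u=-\na p\quad\hbox{in }\R^+\times\R^3,\\[2pt]
\dive u=0,\\[2pt]
u|_{t=0}=u_{0,\e},
\end{array}\right.
\]
when the datum has one slow variable:
\begin{equation}\label{data}
u_{0,\e}(x)=\bigl(\uh_0(x_\h,\e x_3),0\bigr).
\end{equation}
Such data can be arbitrarily large in $\dot B^{-1}_{\infty,\infty}(\R^3)$, and so lie
outside the small data theory. The first global result about them is due to Chemin and
Gallagher.

\begin{thm}[\cite{CG}]
If $\uh_0$ and all its derivatives are in
$L^2(\R^3)\cap L^2(\R_{\rm v};\dot H^{-1}(\R^2_\h))$, then the solution of {\rm (NS3D)}
with datum \eqref{data} is global for all sufficiently small $\e$.
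\end{thm}

In \cite{CZ} the assumptions are weakened by means of a bound, independent of $\e$, for
$\int_0^\infty\|\na_\h\uh\|^2_{\LVLH}\,dt$. The energy identity gives no such bound,
because the supremum in $z$ is taken inside the time integral. The proof in \cite{CZ}
uses the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{W} twice,
first to get logarithmic decay of the velocity and then to get algebraic decay of the
vorticity. The system is used again in \cite{LZ} and \cite{PZ}, and we are not aware of a
different proof of the bound.

Our first aim is to prove this bound by a direct computation. As in \cite{CZ}, we use the
norm
\[
\|a\|_{\LVB}=\sup_{t>0}\,t^{\delta/2}\|e^{t\D_\h}a\|_{\LVLH},\qquad 0<\delta<1.
\]
By Plancherel's formula it does not exceed the norm of $a$ in
$L^\infty(\R_{\rm v};\dot H^{-\delta}(\R^2_\h))$.

\begin{thm}\label{decay}
Suppose that $\uh_0$ and $\na_\h\uh_0$ belong to $L^2(\R^3)\cap\LVLH$. Then
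{\rm (NS2.5D)} has a unique global solution in $L^\infty_{\rm loc}(\R^+;L^4(\R^3))$.

Suppose also that, for some $\delta\in\,]0,1[$ and some positive $E$ and $B$,
\[
\|\uh_0\|_{\LVLH}\le E\andf\|\uh_0\|_{\LVB}\le B,
\]
and set
\[
K=E^2+\frac2\delta,\qquad\gamma=\frac1K,\qquad T=\Bigl(\frac BE\Bigr)^{2/\delta}.
\]
Then for every $\e>0$ and every $t>0$,
\begin{equation}\label{pointwise}
\|\uh(t)\|^2_{\LVLH}\le4E^2\Bigl(\frac Tt\Bigr)^\gamma,\qquad
\|\na_\h\uh(t)\|^2_{\LVLH}\le\frac{4KE^2}t\Bigl(\frac Tt\Bigr)^\gamma,
\end{equation}
and
\begin{equation}\label{integral}
\int_0^\infty\|\na_\h\uh(t)\|^2_{\LVLH}\,dt\le T\,\|\na_\h\uh_0\|^2_{\LVLH}+4K^2E^2 .
\end{equation}
\end{thm}

\begin{rmk}
Let $E$ and $B$ be equal to the two norms. The bound in \cite[Theorem 1.2]{CZ} is then
\[
C_\delta\bigl(T\|\na_\h\uh_0\|^2_{\LVLH}+E^2\bigr)\exp\bigl(C_\delta E^2(1+E^2)\bigr).
\]
It follows from \eqref{integral}, since $4K^2\le16\delta^{-2}\exp(E^2)$. The faster rates
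of decay announced without proof in \cite[Remark 1.1]{CZ} are recovered in
Remark \ref{sharp}.
\end{rmk}

The idea is the following. Up to the Leray projection, the difference between the
solution and the free heat flow is the horizontal divergence of a matrix $M$, which
solves the heat equation with source $\uh\otimes\uh$. The dissipation of $M$ therefore
controls the energy of this difference. In turn, the source is absorbed by the
dissipation of $\uh$, provided that the energy is given a large weight $K$. This leads
to the functional
\[
\|M\|^2_{\Lh}+Kt\,\|\uh\|^2_{\Lh}+t^2\|\na_\h\uh\|^2_{\Lh},
\]
which satisfies a \emph{linear} differential inequality in $(t,z)$. A large $K$ makes the
exponent $\gamma$ small, but any positive exponent is enough for \eqref{integral}.

Section \ref{sec2} contains the existence part of Theorem \ref{decay}, and
Section \ref{sec3} the decay estimate. In Section \ref{sec4} we deduce the following
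result.

\begin{thm}\label{global}
Let $\delta\in\,]0,1[$ and $N>0$. There is $\e_0>0$, depending only on $\delta$ and $N$,
with the following property. If
\[
\|\uh_0\|_{H^1(\R^3)}+\|\uh_0\|_{\LVLH}+\|\na_\h\uh_0\|_{\LVLH}+\|\uh_0\|_{\LVB}\le N
\]
and $0<\e\le\e_0$, then {\rm (NS3D)} with datum \eqref{data} has a unique global solution
$u\in C_b(\R^+;H^1(\R^3))$ with $\na u\in L^2(\R^+;H^1(\R^3))$. In particular, $u$ belongs to
$C_b(\R^+;\dot H^{\frac12}(\R^3))\cap L^2(\R^+;\dot H^{\frac32}(\R^3))$.
\end{thm}

This contains \cite[Theorem 1.3]{CZ}, where $\uh_0$ and $\p_z\uh_0$ are also required to be in
$L^2(\R_{\rm v};\dot H^{-\frac12}\cap\dot H^{\frac12}(\R^2_\h))$. Larger classes of data,
with a nonzero third component, are treated in \cite{LZ,LPZ} by anisotropic
Littlewood-Paley theory, under a condition on a negative horizontal norm of $\p_3u_0$. Our
proof uses no fractional norm and no commutator estimate. It rests on the observation that
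the remainder $R=u-(\uh(t,x_\h,\e x_3),0)$ need not be small in $L^2$. Since $\p_3R$ has size
$\e^{1/2}$, any improvement of the trivial bound $\|R\|_{L^2}\lesssim\e^{-1/2}$ suffices,
and \eqref{pointwise} provides one.

Several ingredients are borrowed. The approximate solution, the energy and enstrophy
inequalities on horizontal planes, and the use of the maximum principle in $z$ come from
\cite{CZ}. Comparison with the free heat flow is central to \cite{W}, and weighting
successive derivatives by powers of $t$ is a standard parabolic device. Obtaining decay
from a quantity of lower order than the energy is in the spirit of Ikehata and Matsuyama
\cite{IM} and of Guo and Wang \cite{GW}. For the purely two dimensional equations, Liu
\cite{Liu} avoids Fourier splitting in another way, by paradifferential calculus.
Estimating a field and its vertical derivative in $L^2$ is usual in the anisotropic
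theory; see \cite{CDGG} and \cite[Section 2]{PZ}. A Gronwall weight similar to that of
Lemma \ref{energy} appears in \cite{LPZ}. Apart from elementary inequalities, the only
results we use without proof belong to the classical local theory.

\section{Global solutions of (NS2.5D) and the vertical maximum principle}\label{sec2}

We first remove the parameter. The functions $U(t,x)=\uh(t,x_\h,\e x_3)$ and
$P(t,x)=p^\h(t,x_\h,\e x_3)$ satisfy
\begin{equation}\label{U}
\p_tU+U\cdot\na_\h U-\D U=-\na_\h P,\qquad\dive_\h U=0,\qquad U|_{t=0}=U_0,
\end{equation}
where $U_0(x)=\uh_0(x_\h,\e x_3)$ and $P=(-\D_\h)^{-1}\dive_\h\dive_\h(U\otimes U)$. This
change of variable preserves the norms of type $L^\infty_{\rm v}$, so it is enough to prove
Theorem \ref{decay} for \eqref{U}. As usual, solutions are understood in the integral sense:
\begin{equation}\label{duhamel}
U(t)=e^{t\D}U_0-\Ph\dive_\h M(t)\with M(t)=\int_0^te^{(t-t')\D}(U\otimes U)(t')\,dt',
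\end{equation}
where $\Ph$ is the orthogonal projection of $L^2(\R^2_\h)$ onto divergence free fields.

We call a function \emph{smooth} if it is $C^1$ in time with values in every $H^k(\R^3)$.
A norm with the subscript $\h$ alone is taken in $x_\h$ only, and is thus a function of
$(t,x_3)$. We shall often use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|a\|^2_{L^4_\h}\le\|a\|_{\Lh}\|\na_\h a\|_{\Lh}.
\end{equation}

Let $L=\p_t-\p_3^2$. If $a$ is smooth and $\p_ta-\D a=f$, then
\begin{equation}\label{slice}
L\|a\|^2_{\Lh}=-2\|\na a\|^2_{\Lh}+2(f|a)_{\Lh}\le-2\|\na_\h a\|^2_{\Lh}+2(f|a)_{\Lh}.
\end{equation}
We use the maximum principle in the following form. If $G(t,x_3)$, $\p_tG$ and $\p_3^2G$ are
bounded and continuous on $[t_0,t_1]\times\R$, and if $LG\le\varphi(t)$ there, then
\begin{equation}\label{max}
\sup_{x_3}G(t_1,x_3)\le\sup_{x_3}G(t_0,x_3)+\int_{t_0}^{t_1}\varphi(t)\,dt .
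\end{equation}
This is Duhamel's formula together with the positivity of the heat kernel.

The local theory of \eqref{U} is the standard subcritical one. The $L^p$--$L^q$ bounds for
the heat kernel and the Gagliardo-Nirenberg inequalities give, for every integer $k\ge0$,
\begin{align*}
\|e^{t\D}\Ph\dive_\h(a\otimes b)\|_{L^4}&\le Ct^{-7/8}\|a\|_{L^4}\|b\|_{L^4},\\
\|e^{t\D}\Ph\dive_\h(a\otimes a)\|_{H^k}&\le C_kt^{-7/8}\|a\otimes a\|_{W^{k,4/3}}
\le C_k't^{-7/8}\|a\|_{L^4}\|a\|_{H^k}.
\end{align*}
By the first bound and Picard's iteration, each $U_0\in L^4$ generates a unique maximal
solution in $L^\infty_{\rm loc}(L^4)$, which continues as long as its $L^4$ norm stays bounded.
Moreover, on a finite time interval, solutions obeying a common $L^4$ bound depend on their
data in a Lipschitz way. By the second bound, the solution is smooth throughout its lifespan
if $U_0$ is in every $H^k$.

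Consider such a smooth solution, and put
\[
Y=\|U\|^2_{\Lh}\andf Z=\|\na_\h U\|^2_{\Lh}.
\]
The vorticity $\omega=\p_1U^2-\p_2U^1$ satisfies $\p_t\omega-\D\omega=-U\cdot\na_\h\omega$ and
$\|\omega\|^2_{\Lh}=Z$. We apply \eqref{slice} to $U$ and to $\omega$. The terms $(f|a)_{\Lh}$
vanish because $\dive_\h U=0$, so that
\begin{equation}\label{YZ}
LY\le-2Z\andf LZ\le0 .
\end{equation}
By \eqref{max}, and by integration of the first inequality in $x_3$,
\begin{equation}\label{monotone}
\|U(t)\|_{\LVLH},\quad\|\na_\h U(t)\|_{\LVLH}\andf\|U(t)\|_{L^2}\quad\hbox{are nonincreasing.}
\end{equation}
Hence \eqref{lady} gives
\begin{equation}\label{L4}
\|U(t)\|^4_{L^4}\le\int_\R YZ\,dx_3\le\|U_0\|^2_{L^2}\|\na_\h U(t)\|^2_{\LVLH}
\le\|U_0\|^2_{L^2}\|\na_\h U_0\|^2_{\LVLH},
\end{equation}
and the solution is global.

A general datum as in Theorem \ref{decay} is in $L^4$ by \eqref{lady}, and is the limit in
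$L^4$ of $e^{\D/n}U_0$. This regularization increases none of the norms in the theorem. By
\eqref{L4} the corresponding smooth solutions are uniformly bounded in $L^4$, so they converge
in $L^4$, locally uniformly in time, to a global solution. This proves the first part of
Theorem \ref{decay}. The estimates in the second part pass to the limit by lower
semicontinuity, so we need only prove them for smooth solutions.

\section{A time weighted functional and the decay estimate}\label{sec3}

Let $U$ be a smooth solution, let $M$ be as in \eqref{duhamel}, and put $X=\|M\|^2_{\Lh}$.
Since $e^{t\p_3^2}$ is a contraction on $\LVLH$ and $B^2=E^2T^\delta$, we have
\[
\|e^{t\D}U_0\|^2_{\LVLH}\le H(t)\with H(t)=E^2\min\bigl\{1,(T/t)^\delta\bigr\}.
\]

\begin{lem}\label{key}
For $t>0$ one has $LX\le2H-Y+2\sqrt{XYZ}$.
\end{lem}

\begin{proof}
Since $\p_tM-\D M=U\otimes U$, inequalities \eqref{slice} and \eqref{lady} give
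\[
LX\le-2\|\na_\h M\|^2_{\Lh}+2\|M\|_{\Lh}\|U\|^2_{L^4_\h}\le-2\|\na_\h M\|^2_{\Lh}+2\sqrt{XYZ}.
\]
On the other hand $\|\Ph\dive_\h M\|_{\Lh}\le\|\na_\h M\|_{\Lh}$, so \eqref{duhamel} implies
$Y\le2H+2\|\na_\h M\|^2_{\Lh}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Set
\[
G=X+KtY+t^2Z .
\]
By \eqref{monotone} we have $Y\le E^2$, whence $2\sqrt{XYZ}\le X/(2t)+2E^2tZ$.
Lemma \ref{key} and \eqref{YZ} then yield
\[
LG\le2H+\frac X{2t}+(K-1)Y-2(K-E^2-1)\,tZ .
\]
The last term is nonpositive. As $\frac12\le1-\gamma$ and $K-1=(1-\gamma)K$, we obtain
\[
LG\le2H+\frac{1-\gamma}t\,G,\qquad\hbox{that is,}\qquad L(t^{\gamma-1}G)\le2t^{\gamma-1}H .
\]
Because $M(0)=0$, we have $G=O(t)$ as $t\to0$, uniformly in $x_3$. We apply \eqref{max} on
$[t_0,t]$ and let $t_0$ tend to $0$. Since $\gamma\le\delta/2$, this gives
\begin{equation}\label{G}
t^{\gamma-1}G\le2\int_0^\infty s^{\gamma-1}H(s)\,ds
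=2E^2T^\gamma\Bigl(\frac1\gamma+\frac1{\delta-\gamma}\Bigr)\le4KE^2T^\gamma,
\end{equation}
which contains \eqref{pointwise}. To get \eqref{integral}, we use \eqref{monotone} on $[0,T]$
and \eqref{pointwise} on $[T,\infty[$.
\end{proof}

\begin{rmk}\label{sharp}
Although we shall not need it, the same lemma gives the decay rates of the heat equation. Let
$\widetilde G=X+tY+\frac12t^2Z$. From Lemma \ref{key}, \eqref{YZ} and
$2\sqrt{XYZ}\le tZ+XY/t$ we get $L\widetilde G\le2H+t^{-1}Y\widetilde G$. By \eqref{G},
$\widetilde G(T)\le4KE^2T$ and $\int_T^\infty t^{-1}\sup_{x_3}Y\,dt\le4KE^2$. Thus \eqref{max}
and Gronwall's lemma give, for $t\ge T$,
\[
Y+\frac t2Z\le\Bigl(4K+\frac2{1-\delta}\Bigr)E^2\exp(4KE^2)\Bigl(\frac Tt\Bigr)^\delta .
\]
\end{rmk}

\section{Application to (NS3D) with slowly varying initial data}\label{sec4}

In this section $\|\cdot\|$ is the norm of $L^2(\R^3)$, and
\[
[f]_t^2=\sup_{0\le t'\le t}\|f(t')\|^2+\int_0^t\|\na f(t')\|^2\,dt' .
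\]
We need two consequences of \eqref{lady}. The first follows from H\"older's inequality:
\begin{equation}\label{product}
\bigl\||b|\,|f|\bigr\|\le\|b\|_{\LVLF}\|f\|^{1/2}\|\na f\|^{1/2}.
\end{equation}
For the second, we apply the one dimensional inequality
$\|a\|^2_{\LVLH}\le\|a\|\,\|\p_3a\|$ to $f$ and to $\na_\h f$. This gives
\begin{equation}\label{agmon}
\int_0^t\|f\|^4_{\LVLF}\,dt'\le\int_0^t\|f\|\,\|\p_3f\|\,\|\na_\h f\|\,\|\na_\h\p_3f\|\,dt'
\le[f]_t^2\,[\p_3f]_t^2 .
\end{equation}
All our energy estimates are instances of the next lemma.

\begin{lem}\label{energy}
Let $a$, $b$ and $f$ be smooth vector fields with $\dive a=\dive f=0$, and suppose that
\[
\p_tf+a\cdot\na f+f\cdot\na b-\D f=q+g_1+\p_3g_2,
\]
where $(q|f)_{L^2}=0$ at each time. Then, for an absolute constant $C$,
\[
[f]_t^2\le C\Bigl(\|f(0)\|^2+\|g_1\|^2_{L^1(0,t;L^2)}+\|g_2\|^2_{L^2(0,t;L^2)}\Bigr)
\exp\Bigl(C\int_0^t\|b\|^4_{\LVLF}\,dt'\Bigr).
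\]
\end{lem}

\begin{proof}
We have $(a\cdot\na f|f)_{L^2}=0$ and, by \eqref{product},
\[
|(f\cdot\na b|f)_{L^2}|=|(f\cdot\na f|b)_{L^2}|\le\|b\|_{\LVLF}\|f\|^{1/2}\|\na f\|^{3/2}.
\]
Taking the scalar product of the equation with $f$ and using Young's inequality, we find
\[
\frac d{dt}\|f\|^2+\|\na f\|^2\le C\|b\|^4_{\LVLF}\|f\|^2+2\|g_1\|\,\|f\|+2\|g_2\|^2 .
\]
We conclude by Gronwall's lemma. The term $\|g_1\|_{L^1(0,t;L^2)}[f]_t$ that arises is
handled by Young's inequality again.
\end{proof}

We also recall the classical local theory of (NS3D); see \cite{Leray,FK,RRS}. A divergence
free datum in $H^1$ generates a unique maximal solution
$u\in C([0,T^\star[;H^1)\cap L^2_{\rm loc}([0,T^\star[;H^2)$. On compact subintervals of
$[0,T^\star[$, it depends continuously on the datum in these norms. It is smooth if the datum
is in every $H^k$. Finally, $\|u(t)\|_{H^1}$ is unbounded if $T^\star$ is finite.

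\begin{proof}[Proof of Theorem \ref{global}]
Let $\e\le1$. From now on, $C$ depends only on $\delta$ and $N$. We identify the horizontal
field $U$ of \eqref{U} with $(U,0)$, so that $u$ and $U$ have the same datum $U_0=u_{0,\e}$.
We shall use only that the three $L^\infty_{\rm v}$ norms of $U_0$ are at most $N$, and that
\[
\|U_0\|^2\le N^2\e^{-1}\andf\|\p_3U_0\|^2\le N^2\e .
\]
It suffices to show that, for $\e\le\e_0(\delta,N)$,
\begin{equation}\label{goal}
[u]_t+[\na u]_t\le C\|U_0\|_{H^1}\qquad\hbox{for all }t<T^\star.
\end{equation}
Indeed, this forces $T^\star=\infty$, and the last assertion of the theorem follows by
interpolation. Replacing $U_0$ by $e^{\D/n}U_0$ and using continuous dependence, we may assume
that $u$ and $U$ are smooth.

\smallskip
\noindent\emph{The approximate solution.}
We apply Theorem \ref{decay} with $E=B=N$, so that $T=1$. Together with \eqref{lady} and
\eqref{monotone}, it gives
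\begin{equation}\label{Ubounds}
\int_0^\infty\|U\|^4_{\LVLF}\,dt\le C\andf
\int_{1/\e}^\infty\|\na_\h U\|^2_{\LVLH}\,dt\le C\e^\gamma .
\end{equation}
Differentiating \eqref{U} in $x_3$, we see that Lemma \ref{energy} applies to $f=\p_3U$, with
$a=b=U$, $q=-(\na_\h\p_3P,0)$ and $g_1=g_2=0$. Hence
\begin{equation}\label{d3U}
[\p_3U]_t^2\le C\e\qquad\hbox{for all }t .
\end{equation}

\smallskip
\noindent\emph{The remainder.}
The field $R=u-U$ is divergence free, vanishes at $t=0$, and satisfies
\[
\p_tR+u\cdot\na R+R\cdot\na U-\D R=-\na(p-P)-(0,0,\p_3P).
\]
We write the last term as $g_1+\p_3g_2$, with
\[
g_1=-\mathbf 1_{\{t<1/\e\}}\,(0,0,\p_3P)\andf g_2=-\mathbf 1_{\{t\ge1/\e\}}\,(0,0,P).
\]
By Plancherel's formula, $\|P\|\le\|U\|^2_{L^4}$ and
$\|\p_3P\|\le2\bigl\||U|\,|\p_3U|\bigr\|$. From \eqref{product}, H\"older's inequality in
time, \eqref{Ubounds} and \eqref{d3U}, we get
\[
\|g_1\|_{L^1(\R^+;L^2)}\le2\e^{-1/2}\Bigl(\int_0^\infty\|U\|^4_{\LVLF}\,dt\Bigr)^{1/4}
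[\p_3U]_{1/\e}\le C .
\]
From \eqref{L4} and \eqref{Ubounds}, we get
\[
\|g_2\|^2_{L^2(\R^+;L^2)}\le\|U_0\|^2\int_{1/\e}^\infty\|\na_\h U\|^2_{\LVLH}\,dt\le C\e^{\gamma-1}.
\]
Lemma \ref{energy}, with $a=u$ and $b=U$, therefore yields
\begin{equation}\label{Rbound}
[R]_t^2\le C\e^{\gamma-1}\qquad\hbox{for all }t<T^\star .
\end{equation}

\smallskip
\noindent\emph{Conclusion.}
Let $I(t)=\int_0^t\|R\|^4_{\LVLF}\,dt'$, and consider a time $t<T^\star$ such that $I(t)\le1$.
By \eqref{Ubounds} we have $\int_0^t\|u\|^4_{\LVLF}\,dt'\le C$. Lemma \ref{energy}, applied to
$f=\p_ju$ with $a=b=u$ and $g_1=g_2=0$, then gives
\begin{equation}\label{dju}
[\p_ju]_t^2\le C\|\p_jU_0\|^2,\qquad j=1,2,3 .
\end{equation}
Taking $j=3$ and recalling \eqref{d3U}, we obtain $[\p_3R]_t^2\le C\e$. By \eqref{agmon} and
\eqref{Rbound},
\[
I(t)\le[R]_t^2\,[\p_3R]_t^2\le C\e^\gamma .
\]
Choose $\e_0\le1$ such that $C\e_0^\gamma\le\frac12$. For $\e\le\e_0$, we have shown that
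$I(t)\le1$ implies $I(t)\le\frac12$. Since $I$ is continuous and $I(0)=0$, it follows that
$I\le\frac12$ on $[0,T^\star[$. Thus \eqref{dju} holds for all $t<T^\star$. Together with the
energy identity for $u$, this proves \eqref{goal}.
\end{proof}

\end{document}
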